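# A short proof of convergence to equilibrium for two-dimensional nonhomogeneous nematic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Hu and Wu states that a two-dimensional density-dependent nematic flow with a decaying force converges to a single equilibrium at an algebraic rate. We give a short, self-contained proof, including the construction of the solution. Convergence and all rates come from one autonomous differential inequality. The proof also gives a faster rate for the velocity and a uniform bound on the density gradient.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$, and let $\nu,\lambda,\gamma,\eta>0$. Put $F(d)=(|d|^2-1)^2/(4\eta^2)$ and $f=\nabla F$. We study
$$
\begin{aligned}
&\rho_t+v\cdot\nabla\rho=0,\qquad \operatorname{div}v=0,\\
&\rho(v_t+v\cdot\nabla v)-\nu\Delta v+\nabla P=-\lambda\operatorname{div}(\nabla d\odot\nabla d)+\rho g,\\
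&d_t+v\cdot\nabla d=\gamma(\Delta d-f(d)),
\end{aligned}\tag{1}
$$
with $v=0$ and $d=d_0$ on $\Gamma$. Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, $\|\cdot\|_p$ for the $L^p$ norm, and $V$ for the divergence-free fields in $H^1_0$. The initial data satisfy
$$
\rho_0\in W^{1,r}\ (2<r<\infty),\quad 0<\underline\rho\le\rho_0\le\bar\rho,\quad v_0\in H^2\cap V,\quad d_0\in H^3,\quad |d_0|\le1 .
$$
The force satisfies one of two conditions:

- **(F1)** $g=\nabla\phi$, with $\phi\in H^2$ independent of time.
- **(F2)** $g\in L^2(0,\infty;H^1)$ and $g_t\in L^2(0,\infty;L^2)$.

In both cases $\|g(t)\|$ is bounded, and under (F2) it tends to zero. An *equilibrium* is a solution $\psi\in H^2$ of $\Delta\psi=f(\psi)$ with $\psi=d_0$ on $\Gamma$. It belongs to $H^3$.

**Theorem 1 (the solution).** *Assume (F1) or (F2). There is a unique global solution such that $\underline\rho\le\rho\le\bar\rho$, $|d|\le1$ and, for all $0<\tau<T$,*
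$$
\begin{gathered}
\rho\in C([0,T];W^{1,r}),\qquad d\in L^\infty(0,T;H^2)\cap H^1(0,T;H^1),\\
v\in L^\infty(0,T;V)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2),
\end{gathered}\tag{2}
$$
$$
\begin{gathered}
v\in C([\tau,T];H^2)\cap L^2(\tau,T;H^3),\qquad v_t\in L^2(\tau,T;V),\\
d\in C([\tau,T];H^3),\qquad d_t\in C([\tau,T];H^1_0),\qquad d_t,\Delta d\in L^2(\tau,T;H^2).
\end{gathered}\tag{3}
$$
*If $\Delta d_0=f(d_0)$ on $\Gamma$, one may take $\tau=0$. If $d_0|_\Gamma\in H^{7/2}(\Gamma)$, then also $d\in L^2(\tau,T;H^4)$.*

**Theorem 2 (main theorem).** *Assume (F2) and $\int_t^\infty\|g\|^2\le C(1+t)^{-1-\xi}$ for some $\xi>0$. There are $\rho_\infty\in W^{1,r}$ and an equilibrium $d_\infty$ such that, as $t\to\infty$,*
$$
\|\rho-\rho_\infty\|_\infty+\|v\|_{H^2}+\|v_t\|+\|d_t\|_{H^1}+\|d-d_\infty\|_{H^3}\to0. \tag{4}
$$
*Let $\theta\in(0,\frac12)$ be any Łojasiewicz exponent of $d_\infty$ (see Lemma 4), and put $\kappa=\min\{\frac{\theta}{1-2\theta},\frac\xi2\}$. Then, for $t\ge0$,*
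$$
\|\rho-\rho_\infty\|_r+(1+t)^{1/2}\|v\|_{H^1}+\|d-d_\infty\|_{H^2}\le C(1+t)^{-\kappa}, \tag{5}
$$
*where $C$ depends on the data and $\theta$ but not on $t$. Moreover,*
$$
\int_0^\infty\|\nabla v\|_\infty\,dt+\sup_{t\ge0}\|\rho\|_{W^{1,r}}<\infty. \tag{6}
$$

### Previous results

For constant density, Lin and Liu [LL] constructed global solutions and asked whether the asymptotic limit is unique. Wu [W] proved that it is, using Simon's method [S], and Grasselli and Wu [GW] added forcing. Dai, Qing and Schonbek [DQS] proved regularity for variable density without forcing.

The best convergence result I know for (1), and the only proof of it I know, is that of Hu and Wu [HW, Theorem 1.3]. Under the hypotheses of Theorem 2, it asserts (4) with $L^q$, $q<\infty$, for the density and $H^1$ for the velocity. Its rate is
$$
\|\rho-\rho_\infty\|_{H^{-1}}+\|v\|_{H^1}+\|d-d_\infty\|_{H^2}\le C(1+t)^{-\kappa}.
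$$
The final remark of [HW] obtains (6) when $\kappa>3/2$.

### What is new

Theorem 2 contains that theorem in full. It gains a factor $t^{-1/2}$ for the velocity, replaces $H^{-1}$ by $L^r$, and gives (6) for every $\kappa>0$.

Like [HW], the proof uses energy estimates and Łojasiewicz's inequality. It is simpler in three ways.

1. **Estimates.** In [HW], fifteen integrals are estimated separately, and a further calculation is quoted for uniqueness. Here we need one product bound and one stability estimate. The latter gives uniqueness and, applied to time translates, a *linear* inequality for the time derivatives.
2. **Convergence.** The inequality $K'\le-cK^{1+1/\alpha}$ gives convergence and the rates together. It replaces the integrability lemma of [FS, HT], the comparison lemma of [B], and the second Lyapunov functional that [HW] constructs for the rates.
3. **Gradient inequality.** The Łojasiewicz–Simon inequality is quoted in [HW]. Here convexity reduces it in a few lines to the classical finite-dimensional inequality.

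Several ideas are borrowed. The hierarchy of energies comes from [LL], and adding a tail of the force to the energy from [HT, CJ]. The finite-dimensional reduction is Simon's, in the convex form familiar from [A]. Dyadic summation is used in [HW], and time weights are used to bound $\int\|\nabla v\|_\infty$ in [DM]. The two identities for potential forces are from [Z], as used in [HW].

### The two companion theorems of [HW]

Theorem 1.1 of [HW] states (3) with $\tau=0$ and $d\in L^2(0,T;H^4)$, without the two boundary conditions in Theorem 1. Both conditions are necessary for that conclusion, as one sees by taking the traces of $d_t(0)$ and $d(t)$. For example, $d_0\equiv(\frac12,0)$ violates the first. Thus Theorem 1 gives that conclusion for exactly the data for which it is true. Theorem 2 needs neither condition.

Theorem 1.2 of [HW] concerns (F1). Section 5 proves it with one exception: I obtain only weak subsequential convergence of the density, where [HW] asserts strong convergence. The argument there assumes that a weak $L^q$ limit of $\rho(t_i)$ has the same norm as $\rho_0$, which is equivalent to the assertion. I do not know whether it holds under (F1). The same step is used for Theorem 1.3 of [HW], and the proof below closes that gap.

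### Standard tools

We use Sobolev embeddings, the Aubin–Lions lemma, the analytic implicit function theorem and the following classical facts.

- **Interpolation.** We have $\|u\|_4^2\le C\|u\|\|u\|_{H^1}$, $\|u\|_\infty^2\le C\|u\|\|u\|_{H^2}$, and $L^2_tH^{k+1}\cap H^1_tH^{k-1}\subset C_tH^k$. Multiplication by a $W^{1,r}$ function preserves $H^1$, and $H^2$ is an algebra.
- **Elliptic regularity** [T]. For the Laplace and Stokes problems with zero boundary values, the solution operator is bounded from $W^{k,p}$ to $W^{k+2,p}$, for $k\ge0$ and $1<p<\infty$.
- **Characteristics** [D]. If $v\in L^1(0,T;W^{1,\infty}\cap V)$, the transport equation has a unique bounded solution. It lies in $C([0,T];W^{1,r})$, takes values in $[\underline\rho,\bar\rho]$, and satisfies $\|\nabla\rho(t)\|_r\le\|\nabla\rho_0\|_r\exp\int_0^t\|\nabla v\|_\infty$.
- **Łojasiewicz's inequality** [Ł]. If $\Phi$ is real analytic near $0\in\mathbb R^n$ and $\Phi(0)=0$, then $|\Phi|^{1-\theta}\le C|\nabla\Phi|$ near $0$ for some $\theta\in(0,\frac12)$.

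We also need two facts from calculus. If $y,k\ge0$, $y$ is continuous and $y'\le k$ in distributions, then
$$
y(t+\tau)\le\int_t^{t+\tau}(y/\tau+k). \tag{7}
$$
To see this, average $y(t+\tau)\le y(s)+\int_t^{t+\tau}k$ over $s\in(t,t+\tau)$. Next, for $\mu>0$, Cauchy–Schwarz on each interval $[2^jt,2^{j+1}t]$ gives
$$
\int_t^\infty u^2\le Ct^{-1-2\mu}\ \ (t\ge1)\quad\Longrightarrow\quad\int_t^\infty|u|\le C't^{-\mu}\ \ (t\ge1). \tag{8}
$$

## 2. Estimates

We treat (1) and its Galerkin approximations together. Let $\Pi$ and $Q$ be the $L^2$ projections onto the first $m$ eigenfunctions of the Stokes operator and the vector Dirichlet Laplacian, respectively. For $m=\infty$, $\Pi$ is the Leray projection and $Q=I$. Put
$$
a=v_t+v\cdot\nabla v-g,\qquad h=Q(\Delta d-f(d)),\qquad ((\nabla d)^Th)_i=\partial_id\cdot h.
$$
Consider
$$
\rho_t+v\cdot\nabla\rho=0,\qquad \nu\Pi\Delta v=\Pi\big(\rho a+\lambda(\nabla d)^Th\big),\qquad \gamma h=d_t+Q(v\cdot\nabla d), \tag{9}
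$$
with $v=\Pi v$, $d-d_0=Q(d-d_0)$ and initial data $(\rho_0,\Pi v_0,d_0)$. For $m=\infty$ this is (1), because
$$
\operatorname{div}(\nabla d\odot\nabla d)=(\nabla d)^Th+\nabla\big(\tfrac12|\nabla d|^2+F(d)\big).
$$
Note that $h\in H^1_0$ by (9), and that $Q$ is a contraction on $H^1_0$.

Fix $s\in(2,r)$. If $\rho,\tilde\rho$ are transported by $v,\tilde v$, the differences $\sigma=\rho-\tilde\rho$ and $w=v-\tilde v$ satisfy $\sigma_t+v\cdot\nabla\sigma=-w\cdot\nabla\tilde\rho$. Hence
$$
\tfrac{d}{dt}\|\sigma\|_s\le C\|\nabla w\|\,\|\nabla\tilde\rho\|_r. \tag{10}
$$
For finite $m$, the map $v\mapsto\rho\in C_tL^s$ is therefore Lipschitz on bounded sets of continuous coefficients. The mass operator $u\mapsto\Pi(\rho u)$ is at least $\underline\rho I$ on the range of $\Pi$. So Picard iteration gives a solution of (9) with $C^1$ coefficients, which continues as long as they stay bounded.

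In this section, a *solution* is either this Galerkin solution or, for $m=\infty$, a solution in the class (2)–(3). Constants $c,C>0$ do not depend on $t$ or $m$. Define
$$
\begin{aligned}
E(d)&=\textstyle\int_\Omega\big(\frac12|\nabla d|^2+F(d)\big), & \mathcal E&=\tfrac12\|\sqrt\rho\,v\|^2+\lambda E(d),\\
D&=\nu\|\nabla v\|^2+\lambda\gamma\|h\|^2, & Z&=\|v\|_{H^2}^2+\|\nabla h\|^2,\\
B&=\|\sqrt\rho\,v_t\|^2+\lambda\|\nabla d_t\|^2, & Y&=\nu\|\nabla v_t\|^2+\lambda\gamma\|\Delta d_t\|^2 .
\end{aligned}
$$
Inverting the mass operator in (9) shows that $v_t$ is continuous in $L^2$ for $t>0$. So $B$ is continuous there.

**Energy.** Test the last two equations of (9) with $v$ and $\lambda h$. The coupling terms cancel, leaving $\mathcal E'+D=(\rho g,v)$. Under (F1), the right side is the derivative of the bounded function $(\rho,\phi)$. Under (F2), Poincaré's inequality gives
$$
\mathcal E'+\tfrac12D\le C_0\|g\|^2. \tag{11}
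$$
In both cases
$$
\|v\|+\|d\|_{H^1}+\int_0^\infty D\le C,\qquad \|d\|_{H^2}^2\le C(1+D). \tag{12}
$$
The last bound follows from $\Delta(d-d_0)=h+Q(f(d)-\Delta d_0)$ and $H^1\subset L^6$. In particular, the Galerkin solutions are global.

**Lemma 1.** *We have*
$$
D\le C,\qquad Z\le C(B+D+\|g\|^2),\qquad D'+c(B+Z)\le C(D+\|g\|^2). \tag{13}
$$
*Consequently $\|v\|_{H^1}+\|d\|_{H^2}+\int_t^{t+1}(B+Z)\le C$.*

*Proof.* Let $N=\|v\cdot\nabla v\|^2+\|(\nabla d)^Th\|^2+\|\nabla(v\cdot\nabla d)\|^2$. Interpolation, (12) and $\|v\|\le C\min(1,D^{1/2})$ give
$$
\begin{aligned}
N&\le C\|v\|_\infty^2(1+D)+C\|\nabla d\|_4^2\big(\|\nabla v\|_4^2+\|h\|_4^2\big)\\
&\le C\|v\|Z^{1/2}(1+D)+C(1+D)^{1/2}(DZ)^{1/2}\\
&\le C(D+D^2)^{1/2}Z^{1/2}.
\end{aligned}\tag{14}
$$
By (9) and Stokes regularity, $Z\le C(B+N+\|g\|^2)$.

Test the last two equations of (9) with $v_t$ and with $\lambda h_t=\lambda(\Delta d_t-Q(f'(d)d_t))$:
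$$
\begin{aligned}
\tfrac12D'+B={}&(\rho g,v_t)-\big(\rho v\cdot\nabla v+\lambda(\nabla d)^Th,\,v_t\big)\\
&-\lambda\big(\nabla(v\cdot\nabla d),\nabla d_t\big)-\lambda\gamma\big(h,f'(d)d_t\big).
\end{aligned}
$$
Since $\|f'(d)\|_4\le C$, the last three terms are at most $C(N+D)^{1/2}B^{1/2}$. Thus
$$
D'+B\le2(\rho g,v_t)+C(N+D). \tag{15}
$$
Use $2(\rho g,v_t)\le\frac12B+C\|g\|^2$ and add a small multiple of the bound for $Z$. By (14), $N\le\varepsilon Z+C_\varepsilon(D+D^2)$, so
$$
D'+c(B+Z)\le C(D+D^2+\|g\|^2),\qquad Z\le C(B+D+D^2+\|g\|^2).
$$
Hence $y=\log(1+D)$ satisfies $y'\le C(1+D)$ and $y\le D$. By (12), $y$ is bounded on $[0,1]$, and by (7) and (12) it is bounded on $[1,\infty)$. So $D\le C$, and (13) follows. ∎

**Lemma 2 (stability).** *Let $(\rho,v,d)$ and $(\tilde\rho,\tilde v,\tilde d)$ be solutions, or time translates of solutions, with the same $m$ and $d_0$ and with forces $g,\tilde g$. Let $(\sigma,w,e)$ be their difference, and put*
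$$
b=\|\sqrt\rho\,w\|^2+\lambda\|\nabla e\|^2,\qquad y=\nu\|\nabla w\|^2+\lambda\gamma\|\Delta e\|^2 .
$$
*Then*
$$
b'+y\le C(b+\|g-\tilde g\|^2)-2(\sigma\tilde a,w). \tag{16}
$$

*Proof.* We have
$$
\begin{aligned}
\rho a-\tilde\rho\tilde a&=\rho(w_t+v\cdot\nabla w+w\cdot\nabla\tilde v-g+\tilde g)+\sigma\tilde a,\\
h-\tilde h&=\Delta e-Q(f(d)-f(\tilde d)).
\end{aligned}
$$
Subtract the equations and test with $w$ and $-\lambda\Delta e$:
$$
\begin{aligned}
\tfrac12b'+y={}&(\rho(g-\tilde g)-\sigma\tilde a,\,w)\\
&-(\rho w\cdot\nabla\tilde v,w)-\lambda(w\cdot\nabla e,h)-\lambda(w\cdot\nabla\tilde d,\,h-\tilde h)\\
&+\lambda\big(v\cdot\nabla e+w\cdot\nabla\tilde d+\gamma(f(d)-f(\tilde d)),\,\Delta e\big).
\end{aligned}
$$
By Lemma 1, both velocities are bounded in $H^1$ and both directors in $H^2$. In particular $\|f(d)-f(\tilde d)\|\le C\|e\|$ and $\|h-\tilde h\|\le Cy^{1/2}$. Hölder's inequality with exponents $4,4,2$ therefore bounds every term in the last two lines by
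$$
C(\|w\|_4+\|\nabla e\|_4)\,y^{1/2}\le Cb^{1/4}y^{3/4}.
$$
Young's inequality gives (16). ∎

**Lemma 3.** *Put $G=D(1+\|g\|_{H^1}^2)+\|g_t\|^2$. Then $\int_0^\infty G\le C$ and, in distributions on $(0,\infty)$,*
$$
B'+\tfrac12Y\le C(B+G). \tag{17}
$$

*Proof.* The integral bound follows from (12) under (F1), and from (12) and $D\le C$ under (F2).

Apply (16) to the solution at times $t+\varepsilon$ and $t$, and divide by $\varepsilon^2$. Locally in time, the difference quotients of $\rho,v,d,g$ converge in $C_tL^2$, $L^2_tV$, $L^2_tH^2$, $L^2_tL^2$ respectively, and $a\in L^2_tL^4$. Letting $\varepsilon\to0$ gives
$$
B'+Y\le C(B+\|g_t\|^2)-2(\rho_ta,v_t).
$$
Write $a=v_t+k$, with $k=v\cdot\nabla v-g$. Since $\|v\|_{H^1}\le C$ and $H^1\subset L^6$,
$$
\|k\|_3+\|\nabla k\|_{3/2}\le C(Z^{1/2}+\|g\|_{H^1}).
$$
Using $\rho_t=-\operatorname{div}(\rho v)$, we obtain
$$
\begin{aligned}
|(\rho_ta,v_t)|&=|(\rho v,\nabla(a\cdot v_t))|\\
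&\le C\|v\|_4\|v_t\|_4\|\nabla v_t\|+C\|v\|_6\big(\|\nabla k\|_{3/2}\|v_t\|_6+\|k\|_3\|\nabla v_t\|\big)\\
&\le CB^{1/4}Y^{3/4}+CD^{1/2}(Z^{1/2}+\|g\|_{H^1})Y^{1/2}.
\end{aligned}
$$
By (13), $DZ\le C(B+D)$, so Young's inequality gives (17). ∎

## 3. Proof of Theorem 1

**Existence.** For finite $m$, multiply (17) by $t$, integrate, and use Lemma 1:
$$
\sup_{0<t\le T}t(B+Z)+\int_0^T(B+Z+tY)\le C_T. \tag{18}
$$
If $\Delta d_0-f(d_0)\in H^1_0$, then $Z(0)\le C$. In that case (9) and (14) give $B(0)\le C$, and (18) holds without the weights $t$.

The approximations $v_m,d_m$ are thus bounded in the spaces (2), and $h_m$ is bounded in $L^2_tH^1_0$. Also $\rho_m$ is bounded in $L^\infty$, and $\partial_t\rho_m$ in $L^\infty_tH^{-1}$. A subsequence converges weakly or weak-$*$ in these spaces for every $T$. By Aubin–Lions and Arzelà–Ascoli, $(\rho_m,v_m,d_m)$ converges strongly in
$$
C_tH^{-1}\times L^2_tH^1\times C_tW^{1,4}.
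$$
Each product in (9) then has at most one factor that converges only weakly, so it passes to the limit. For $\rho_m\partial_tv_m$, use the pairing of $H^{-1}$ with $H^1_0$ and the bound on $Y$. The limit solves (9) with $m=\infty$, takes the initial data, and inherits the bounds.

**Regularity.** Put $M=Y+Z+\|g\|_{H^1}^2$. Stokes regularity gives
$$
\|v\|_{W^{2,4}}\le C\big(\|v_t\|_4+\|v\|_8\|\nabla v\|_8+\|\nabla d\|_8\|h\|_8+\|g\|_4\big)\le CM^{1/2}.
$$
Interpolate between $H^2$ and $W^{2,4}$, and use $W^{2,q}\subset W^{1,\infty}$ for $q>2$:
$$
\|\nabla v\|_\infty^2\le C_\delta Z^{1-\delta}M^\delta\qquad(0<\delta<1). \tag{19}
$$
With $\delta=\frac12$ this gives $\|\nabla v\|_\infty\le C(Z+tM+t^{-1/2})$, which is integrable on $(0,T)$ by (18). Hence $\rho\in C([0,T];W^{1,r})$.

Now work on $(\tau,T)$, where $\tau=0$ is allowed if (18) holds without weights. There $Z\in L^\infty$ and $Y\in L^1$. From $\Delta d=h+f(d)$ we get $d\in L^\infty_tH^3$. It follows that
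$$
\rho a+\lambda(\nabla d)^Th\in L^2_tH^1,\qquad \gamma h=d_t+v\cdot\nabla d\in L^2_tH^2.
$$
Therefore
$$
v\in L^2_tH^3\cap H^1_tH^1\subset C_tH^2,\qquad \Delta d\in L^2_tH^2\cap H^1_tL^2\subset C_tH^1.
$$
So $d\in C_tH^3$, and the director equation gives $d_t\in C_tH^1_0$. If $d_0|_\Gamma\in H^{7/2}$, elliptic regularity also gives $d\in L^2_tH^4$.

The function $u=|d|^2-1$ satisfies
$$
u_t+v\cdot\nabla u-\gamma\Delta u=-2\gamma|\nabla d|^2-2\gamma\eta^{-2}|d|^2u.
$$
Testing with $u_+\in H^1_0$ shows that $\|u_+\|$ is nonincreasing. So $|d|\le1$.

**Uniqueness.** Take two solutions with the same data. We have $|(\sigma\tilde a,w)|\le C\|\sigma\|_s\|\tilde a\|y^{1/2}$. Thus (10) and (16) give, on $(0,T)$,
$$
(b+\|\sigma\|_s^2)'\le C_T(1+\|\tilde a\|^2)(b+\|\sigma\|_s^2).
$$
By (2), the coefficient is integrable and $b+\|\sigma\|_s^2\to0$ as $t\to0$. Gronwall's inequality shows that the solutions coincide. ∎

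## 4. Proof of Theorem 2

**Lemma 4.** *For each equilibrium $\psi$ there are $\theta\in(0,\frac12)$ and $C$ such that*
$$
|E(d)-E(\psi)|^{1-\theta}\le C\|\Delta d-f(d)\| \tag{20}
$$
*for all $d$ near $\psi$ in $H^2$ with $d=d_0$ on $\Gamma$. Any such $\theta$ is called a Łojasiewicz exponent of $\psi$.*

*Proof.* Give $H^1_0$ the norm $\|\nabla\cdot\|$. Let $X$ be the span of the Dirichlet eigenfunctions with eigenvalue at most $2\eta^{-2}$. For $p\in X$ and $q\in X^\perp$, put
$$
J(p,q)=E(\psi+p+q)-E(\psi).
$$
This is a continuous polynomial with $J(0)=0$ and $J'(0)=0$. Since $F''\ge-\eta^{-2}I$, it is uniformly convex in $q$:
$$
\partial_q^2J[u,u]\ge\|\nabla u\|^2-\eta^{-2}\|u\|^2\ge\tfrac12\|\nabla u\|^2\qquad(u\in X^\perp).
$$
The implicit function theorem gives an analytic $q_*=q_*(p)$ near $0$, with $q_*(0)=0$ and $\partial_qJ(p,q_*)=0$. The function $\Phi(p)=J(p,q_*)$ is analytic in finitely many variables, and $\Phi'(p)=\partial_pJ(p,q_*)$.

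Let $d=\psi+p+q$ and $\varepsilon=\|J'(p,q)\|_{H^{-1}}\le C\|\Delta d-f(d)\|$. Uniform convexity gives
$$
\|\nabla(q-q_*)\|\le2\varepsilon,\qquad 0\le J(p,q)-\Phi(p)\le\partial_qJ(p,q)[q-q_*]\le2\varepsilon^2.
$$
As $J'$ is locally Lipschitz, the first bound yields $|\Phi'(p)|\le C\varepsilon$. Łojasiewicz's inequality then gives $|\Phi(p)|\le C\varepsilon^{1/(1-\theta)}$. (If $X=\{0\}$, then $\Phi=0$.) Since $\varepsilon$ is small and $1/(1-\theta)<2$, we obtain $|J(p,q)|\le C\varepsilon^{1/(1-\theta)}$. ∎

**Step 1: the tail of $D$ controls the other quantities.** Apply (7) to the differential inequality in (13), then integrate that inequality over $(t+1,\infty)$:
$$
D(t+1)+\int_{t+1}^\infty(B+Z)\le C\int_t^\infty(D+\|g\|^2). \tag{21}
$$
In the same way, (17) gives
$$
B(t+1)+\int_{t+1}^\infty Y\le C\int_t^\infty(B+G).
$$
Hence $D\to0$, $B\to0$ and $M\in L^1(1,\infty)$. By (13), also $Z\to0$.

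**Step 2: the tail decays algebraically.** Since $\Delta d=h+f(d)$, the orbit $\{d(t):t\ge1\}$ is bounded in $H^3$. Its set $\omega$ of $H^2$ limit points as $t\to\infty$ is therefore nonempty and compact. It consists of equilibria, because $h\to0$.

By (11), $\mathcal E+C_0\int_t^\infty\|g\|^2$ is nonincreasing, so $\mathcal E$ has a limit $\mathcal E_\infty$. Since $v\to0$, we have $\lambda E=\mathcal E_\infty$ on $\omega$.

Cover $\omega$ by finitely many neighbourhoods from Lemma 4, and let $\theta$ be the least of their exponents. For large $t$, $d(t)$ lies in their union. The kinetic energy is at most $CD$, so
$$
|\mathcal E-\mathcal E_\infty|\le CD^{1/(2-2\theta)}\qquad\text{for large }t.
$$
Put $\alpha=1+2\kappa=\min\{\frac1{1-2\theta},1+\xi\}$, so that $\frac{\alpha}{\alpha+1}\le\frac1{2-2\theta}$. Define
$$
K(t)=\mathcal E(t)-\mathcal E_\infty+C_0\int_t^\infty\|g\|^2+(1+t)^{-\alpha}.
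$$
By (11),
$$
-K'\ge\tfrac12D+\alpha(1+t)^{-\alpha-1}.
$$
Also $K\to0$, so $K>0$. For large $t$,
$$
K\le CD^{\alpha/(\alpha+1)}+C(1+t)^{-\alpha}\le C(-K')^{\alpha/(\alpha+1)}.
$$
This says $K'\le-cK^{1+1/\alpha}$, that is, $(K^{-1/\alpha})'\ge c/\alpha$. Hence $\int_t^\infty D\le2K\le C(1+t)^{-\alpha}$. By (21), and Lemma 1 for $t\le1$,
$$
D(t)+\int_t^\infty(B+Z)\le C(1+t)^{-1-2\kappa}\qquad(t\ge0). \tag{22}
$$

**Step 3: the velocity and the director.** The velocity bound in (5) is part of (22). By (22) and (8),
$$
\int_t^\infty\|d_t\|_{H^1}\le Ct^{-\kappa}\qquad(t\ge1).
$$
So $d$ converges in $H^1$ at this rate to an equilibrium $d_\infty$. In particular $\omega=\{d_\infty\}$, and Step 2 holds with any exponent $\theta$ of $d_\infty$.

For any equilibrium $\psi$ we have $\Delta(d-\psi)=h+f(d)-f(\psi)$. As $d$ is bounded in $H^2$, elliptic regularity gives
$$
\|d-\psi\|_{H^{2+j}}\le C\big(\|h\|_{H^j}+\|d-\psi\|_{H^1}\big),\qquad j=0,1. \tag{23}
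$$
Take $\psi=d_\infty$. The case $j=0$ gives the $H^2$ rate, and the case $j=1$ gives convergence in $H^3$. The limits of $v$, $v_t$ and $d_t$ in (4) were obtained in Step 1.

**Step 4: the density.** Since $\alpha>1$, we can choose $\delta\in(0,1)$ with $\alpha(1-\delta)>1$. By (19), Hölder's inequality and (22),
$$
\int_t^\infty\|\nabla v\|_\infty^2\le C\Big(\int_t^\infty Z\Big)^{1-\delta}\Big(\int_1^\infty M\Big)^{\delta}\le Ct^{-\alpha(1-\delta)}\qquad(t\ge1).
$$
By (8), $\|\nabla v\|_\infty$ is integrable on $(1,\infty)$. It is integrable on $(0,1)$ by Section 3. The transport estimate now gives (6).

Consequently $\|\rho_t\|_r\le\|v\|_\infty\|\nabla\rho\|_r\le CZ^{1/2}$. By (22) and (8), $\rho$ converges in $L^r$ at the rate $t^{-\kappa}$. It is bounded in $W^{1,r}$, which embeds compactly in $C(\bar\Omega)$. So the limit lies in $W^{1,r}$ and the convergence is uniform.

Finally, the left side of (5) is bounded on $[0,1]$ by Lemma 1. This proves Theorem 2. ∎

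## 5. Potential forces

**Proposition.** *Under (F1), $\|v\|_{H^1}+\|v_t\|+\|d_t\|_{H^1}\to0$. Every sequence $t_i\to\infty$ has a subsequence along which $d$ converges in $H^3$ to an equilibrium and $\rho$ converges weak-$*$ in $L^\infty$.*

*Proof.* We have $D'\le C$ and $D\in L^1(0,\infty)$. By (7), $\limsup D\le C\tau$ for every $\tau>0$, so $D\to0$. Then (14) and Lemma 1 give $\int_t^{t+1}N\to0$.

The transport equation gives
$$
(\rho g,v_t)=\tfrac d{dt}(\rho g,v)-(\rho v,\nabla(g\cdot v)).
$$
Here $(\rho g,v)\to0$, and the last term is $O(D)$ because $g\in H^1$. Integrating (15) over $(t,t+1)$ therefore shows that $\int_t^{t+1}B\to0$. By (17) and (7), $B\to0$.

Now $Z$ is bounded for $t\ge1$ by (13). So $N\to0$ by (14), and $\|\nabla h\|\to0$ by (9). Since $d$ is bounded in $H^2$, a subsequence of $d(t_i)$ converges in $H^1$. Its limit is an equilibrium because $h\to0$, and (23) gives convergence in $H^3$. The statement about $\rho$ follows from $\underline\rho\le\rho\le\bar\rho$. ∎
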